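\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Idempotents without property T subgroups]%
{On idempotents in full $C^*$-algebras of groups without property T subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a torsion-free hyperbolic group $H$ in which no non-trivial
subgroup has property T, but whose full $C^*$-algebra contains
$C^*(SU(2,1))$ as an ideal. In particular, $C^*(H)$ has non-trivial
idempotents. By an index argument with one of them we also show that $H$
is not $K$-amenable.
\end{abstract}

\maketitle

\section*{Introduction}

The reduced $C^*$-algebra of a torsion-free hyperbolic group has no
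idempotents besides $0$ and $1$, \cite{MY},\cite{Pu}. For the full
$C^*$-algebra this holds for free groups, \cite{Ch}, but not in general.
Indeed, a subgroup with property T contributes its Kazhdan projection,
cf. \cite{AW},\cite{V1}. When the subgroup is infinite, the same
projection prevents the group from being $K$-amenable,
\cite{Cu},\cite{JV}, and hence from having the Haagerup property,
\cite{HK},\cite{Tu}. This raises the following question: if a
torsion-free group has no non-trivial subgroup with property T, are $0$
and $1$ the only idempotents in its full $C^*$-algebra? As far as we
recall the question is due to Valette, cf. \cite{V2}, and we know of no
published answer. We will show that the answer is negative, even for
hyperbolic groups. The full $C^*$-algebra of our group contains that of
the Lie group $SU(2,1)$ as an ideal, so every integrable discrete series
representation of $SU(2,1)$ gives a minimal projection in it. We will
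also show that the group is not $K$-amenable. Thus a hyperbolic group can
lack $K$-amenability, and the Haagerup property, without containing an
infinite subgroup with property T.

The closest earlier work concerns irreducible lattices in products where
one factor has property T. Bekka and Louvet, \cite{BL}, described the
unitary dual of such a lattice near the trivial representation.
Cornulier, \cite{Co}, developed this into a theory of resolutions, and
obtained groups which have neither the Haagerup property nor an infinite
subgroup with relative property T. The lattices in question are not
hyperbolic. One can cover them by hyperbolic groups with the construction
of Ollivier and Wise, \cite{OW}, but then the kernel has property T. The
projections of unexpected trace which were recently found in reduced
group $C^*$-algebras, cf. \cite{Yu}, are of another kind than ours, which
vanish in the regular representation.

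We start from a lattice in $SU(2,1)\times SL_3(\mathbb Q_p)$ and cover it
by a hyperbolic group in such a way that the kernel is a direct limit of
free groups. Property T then survives only in a family of weighted
infinite complexes, parametrized by the complex hyperbolic plane. The
spectral gap on these complexes comes from the method of \.Zuk and
Ballmann--\'Swi\c atkowski, \cite{Z},\cite{BS}, which was extended to
measured equivalence relations by Pichot, \cite{Pi}. The passage from
equivariant maps to continuous representations is the one used in
superrigidity, cf. \cite{BL},\cite{Sh}. For $K$-amenability we tensor a
homotopy with a fixed representation and follow a spectral projection
along it. This device was used with finite-dimensional representations in
\cite{MT}; see also \cite{Sk}.

\section{Idempotents do not require property T subgroups}

\subsection{An arithmetic lattice}

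Set $G=SU(2,1)$. Let $K\cong U(2)$ be a maximal compact subgroup and
$Y=G/K$ the complex hyperbolic plane.

\begin{thm}\label{T1}
There are a torsion-free hyperbolic group $H$ and a homomorphism
$\phi:H\to G$ with dense image such that
\begin{enumerate}
\item no non-trivial subgroup of $H$ has property T, and
\item there is an injective $*$-homomorphism $\Theta:C^*(G)\to C^*(H)$
onto an ideal, with $h\Theta(y)=\Theta(\phi(h)y)$ for $h\in H$,
$y\in C^*(G)$.
\end{enumerate}
In particular, $C^*(H)$ contains an infinite sequence of mutually
orthogonal minimal projections.
\end{thm}

Let us first explain the last assertion. For each integer $m\geq5$ the
scalar holomorphic discrete series representation $\pi_m$ of $G$ is
integrable. Indeed, in the ball model of $Y$ a lowest weight unit vector
$\xi_m$ satisfies
$|\langle\pi_m(g)\xi_m,\xi_m\rangle|=(1-|g\cdot0|^2)^{m/2}$, while the
invariant measure is $(1-|z|^2)^{-3}dz$. Let $d_m$ be the formal degree.
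By the orthogonality relations the functions
\begin{equation}\label{qm}
q_m(g)=d_m\overline{\langle\pi_m(g)\xi_m,\xi_m\rangle}
\end{equation}
are mutually orthogonal projections in $L^1(G)$, with $\pi_m(q_m)$ of
rank one and $q_mC^*(G)q_m=\mathbb Cq_m$, cf. \cite{V1}. By (2) the
$\Theta(q_m)$ are then minimal projections in $C^*(H)$.

The group $H$ will be built from the following lattice. Let $\mathbf G$
be the special unitary group, over $k=\mathbb Q(\sqrt2)$, of the form
$|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2$ on $k(i)^3$. At the two real places of
$k$ it becomes $G$ and $SU(3)$, so it is anisotropic. Let $p\equiv1$ (mod
$8$) be a prime, to be chosen large, and let $\mathfrak p$ be a place of
$k$ over $p$. Then $\mathbf G(k_{\mathfrak p})\cong SL_3(\mathbb Q_p)$.
The points of $\mathbf G$ which are integral away from $\mathfrak p$ form
a cocompact lattice in $G\times SL_3(\mathbb Q_p)$, \cite[Theorem
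5.7]{PR}, whose projection to $G$ is injective and, by strong
approximation, dense, \cite[Theorem 7.12]{PR}. By Selberg's lemma this
lattice has a torsion-free subgroup $\Gamma$ of finite index. Since $G$
is connected, $\Gamma$ is still dense in $G$.

Let $\mathcal B$ be the building of $SL_3(\mathbb Q_p)$, cf. \cite{AB}.
It is a connected $2$-dimensional simplicial complex in which every edge
lies in $p+1$ chambers. The link of a vertex is the incidence graph of
the projective plane over $\mathbb F_p$. This graph has $2(p^2+p+1)$
vertices and girth $6$, and its eigenvalues are $\pm(p+1)$ and
$\pm\sqrt p$. The group $\Gamma$ preserves the types of the vertices of
$\mathcal B$, and it acts freely, properly and cocompactly on
$Y\times\mathcal B$.

\subsection{A negatively curved complex}

Choose $r\in(0,1]$ such that a non-trivial element of $\Gamma$ which
fixes a vertex of $\mathcal B$ moves every point of $Y$ by at least $r$.
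Let $V$ be a $\Gamma$-invariant set of pairs $a=(y_a,v_a)$, with
$y_a\in Y$ and $v_a$ a vertex of $\mathcal B$, which is maximal subject
to the condition that $\dist(y_a,y_b)\geq r$ when $a\neq b$ and
$v_a=v_b$. We say that $a$ lies over $v_a$. The action of $\Gamma$ on $V$
is free with finitely many orbits. By maximality, for each $v$ every
point of $Y$ is within $r$ of some $y_a$ with $a$ over $v$.

Let $U_a\subseteq Y$ be the open ball of radius $2r$ about $y_a$, and set
$$
\beta_a(x)=\max\Bigl\{0,\,2-\frac{\dist(x,y_a)}{r}\Bigr\},\qquad
\rho_a=\beta_a\Big/\sum_{b:\,v_b=v_a}\beta_b .
$$
The denominator is at least $1$. The $\rho_a$ with $a$ over a fixed
vertex form a partition of unity on $Y$, and $\rho_a>0$ exactly on $U_a$.
By comparison of volumes there is an integer $M$, independent of $p$ and
$r$, such that a ball of radius $4r$ contains at most $M$ points of any
$r$-separated set. Each $\rho_a$ is then $2M/r$-Lipschitz. Set
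$$
d=\frac{p+1}{M},\qquad n=2M(p^2+p+1),\qquad \ell=n^8 .
$$

Let $X_0$ be the simplicial complex whose simplices are the subsets of
$V$ which are mapped bijectively onto a simplex of $\mathcal B$ and for
which the balls $U_a$ have a common point. A vertex of $X_0$ lies in at
most $n$ edges. For an edge $e$ of $X_0$ and a chamber $C$ containing its
image, let $\mathcal T(e,C)$ be the set of triangles over $C$ which
contain $e$. It has at most $M$ elements. Suppose that we have chosen, in
a $\Gamma$-invariant way, functions
$$
\theta(e,\cdot):\mathcal T(e,C)\to\mathbb Z/\ell,\qquad
\kappa(e,\cdot):\mathcal T(e,C)\to\{1,\dots,M\},
$$
of which the second is injective. We define a $2$-complex $X$ with vertex
set $V$ as follows. Each edge $e$ of $X_0$ is replaced by $\ell M$ edges
$(e,j,s)$, $j\in\mathbb Z/\ell$, $1\leq s\leq M$, with the same
endpoints. Each triangle $\tau$ is replaced by $\ell$ triangles
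$(\tau,j)$, $j\in\mathbb Z/\ell$, and the side of $(\tau,j)$ over $e$ is
$\bigl(e,\,j+\theta(e,\tau),\,\kappa(e,\tau)\bigr)$. Then $\Gamma$ acts
freely and cocompactly on $X$. Since $\kappa$ is injective,
\begin{equation}\label{imm}
\text{distinct triangles with a common side lie over distinct chambers.}
\end{equation}

Let $L_a$ be the link of $a$ in $X$. Its vertices are the edges of $X$ at
$a$, and its edges are the triangles at $a$. Let $A_a$ be its adjacency
matrix. Let $\bar A_a$ be the matrix of the same size whose entry at
$(e,j,s),(e',j',s')$ is $1/(\ell M^2)$ if $e$ and $e'$ are two sides of a
triangle of $X_0$, and $0$ otherwise. For an edge $\eps$ of $X$ and
$x\in Y$ put
$$
D_x(\eps)=\sum_{t\supset\eps}\rho_{c(t)}(x),
$$
where $t$ runs through the triangles with side $\eps$, and $c(t)$ is the
vertex of $t$ opposite to $\eps$.

\begin{lem}\label{random}
When $p$ is large enough, $\theta$ and $\kappa$ can be chosen such that
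for every $a\in V$
\begin{enumerate}
\item[(a)] $L_a$ has no cycle of length less than $8$,
\item[(b)] $A_a-\bar A_a\leq d/100$ as self-adjoint operators, and
\item[(c)] $|D_x(\eps)-d|\leq d/50$ when $\eps$ joins $a$ to $b$ and
$x\in U_a\cap U_b$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $\Gamma$-orbit of pairs $(e,C)$ choose the function $\theta$ and
the injection $\kappa$ uniformly at random, all choices being
independent. Fix $a$. The pairs $(e,C)$ with $a\in e$ lie in distinct
orbits, because $\Gamma$ preserves types and acts freely on $V$. Put
$\delta=1/(100M)$, so that $\delta(p+1)=d/100$.

By (\ref{imm}) a cycle in $L_a$ is mapped to a closed path without
backtracking in the link of $v_a$. The latter is bipartite of girth $6$,
so only hexagons have to be excluded. A hexagon in $L_a$ lies over
distinct edges $e_1,\dots,e_6$ and triangles
$\tau_i\supset e_i,e_{i+1}$ of $X_0$, with $e_7=e_1$, such that
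$$
\sum_{i=1}^6\bigl(\theta(e_{i+1},\tau_i)-\theta(e_i,\tau_i)\bigr)=0 .
$$
For given $e_i$ this has probability $1/\ell$. Hence (a) fails with
probability at most $n^6/\ell=n^{-2}$.

The expectation of $A_a$ is $\bar A_a$. Write $A_a=\sum_CA_C$, where $C$
runs through the chambers at $v_a$ and $A_C$ counts the triangles over
$C$. The $A_C$ are independent, and $\|A_C\|\leq1$ by (\ref{imm}). Let
$\Pi_C$ be the projection onto the vertices of $L_a$ which lie over a
side of $C$. Then $A_C=\Pi_CA_C\Pi_C$, so
$(A_C-\mathbb EA_C)^2\leq4\Pi_C$, and $\sum_C\Pi_C=p+1$. The matrix
Hoeffding inequality, \cite[Theorem 1.3]{Tr}, says that if $Z_C$ are
independent centered self-adjoint matrices of size $\nu$ with
$Z_C^2\leq B_C^2$ for fixed self-adjoint $B_C$, then $\sum Z_C$ has an
eigenvalue $\geq t$ with probability at most
$\nu\exp(-t^2/(8\|\sum B_C^2\|))$. Hence (b) fails with probability at
most $n\ell M\exp(-\delta^2(p+1)/32)$.

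Let $\eps$ join $a$ to $b$ and let $x\in U_a\cap U_b$. Then $D_x(\eps)$
is a sum of $p+1$ independent variables with values in $[0,1]$, one for
each chamber over the image of $\eps$. Each has mean $1/M$, since every
$c$ over the third vertex of the chamber with $\rho_c(x)>0$ spans a
triangle with $a$ and $b$. By Hoeffding's inequality,
$|D_x(\eps)-d|>d/100$ with probability at most $2\exp(-2\delta^2(p+1))$.
The function $x\mapsto D_x(\eps)$ is $2M(p+1)/r$-Lipschitz, and
$U_a\cap U_b$ has a $\delta r/(2M)$-net with at most $N$ points, where
$N$ is independent of $p$ and $r$. Hence (c) fails with probability at
most $2n\ell MN\exp(-2\delta^2(p+1))$.

As $n$ and $\ell$ are polynomials in $p$, the probability that one of the
three conditions fails at $a$ is at most $2n^{-2}$ when $p$ is large.
This event depends only on the choices made for edges at $a$. It is
therefore independent of the corresponding events for all but at most $n$
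of the other vertex orbits. Since $6n^{-2}(n+1)\leq1$, the Lov\'asz local
lemma, \cite{AS}, shows that all the events can be avoided.
\end{proof}

From now on we fix $p\geq10^4$, $\theta$ and $\kappa$ as in the lemma.
For $x\in Y$ let $X(x)$ be the full subcomplex of $X$ on the vertices $a$
with $x\in U_a$. It has a vertex over every vertex of $\mathcal B$, and
any two of its vertices which lie over adjacent vertices are joined by an
edge. So $X(x)$ is connected. Since $X(x)$ meets $X(x')$ when $x'$ is
close to $x$, and every vertex belongs to some $X(x)$, also $X$ is
connected. We set $H=\pi_1(X/\Gamma)$ and obtain an extension
$$
1\longrightarrow\pi_1(X)\longrightarrow H\longrightarrow\Gamma
\longrightarrow1 .
$$
Let $\phi$ be the composition $H\to\Gamma\subseteq G$.

Give each triangle the metric of the equilateral hyperbolic triangle with
angles $\pi/4$. By Lemma \ref{random}(a), every cycle in a link has
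length at least $2\pi$. The universal cover $\widetilde X$ is therefore a
CAT$(-1)$ space, \cite[II.4.1, II.5.6]{BH}. Since $H$ acts freely and
cocompactly on it, $H$ is torsion-free and hyperbolic.

\begin{lem}\label{noT}
No non-trivial subgroup of $H$ has property T.
\end{lem}

\begin{proof}
In a finite non-empty set of chambers of $\mathcal B$, some chamber has a
side which lies in no other chamber of the set. To see this, take a
chamber of the set at maximal gallery distance from a fixed chamber
$C_0$. Since the Weyl group is infinite, it has a side whose other
chambers are all farther from $C_0$. It follows from (\ref{imm}) that a
finite subcomplex of $X$ which contains a triangle contains one with a
free side. So every finite subcomplex collapses to a graph, and
$\pi_1(X)$ is a direct limit of free groups.

Let $\Lambda\subseteq H$ have property T. Then $\phi(\Lambda)$ fixes a
point of $Y$, \cite[Section 2.7]{BHV}, so it embeds in $U(2)$. Countable
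subgroups of $GL_2(\mathbb C)$ have the Haagerup property, \cite{GHW}.
Hence $\phi(\Lambda)$ is finite, and it is trivial because $\Gamma$ is
torsion-free. Thus $\Lambda\subseteq\pi_1(X)$. By \cite[Theorem 6.7]{Sh},
$\Lambda$ is a quotient of a finitely presented group $\Lambda'$ with
property T. The homomorphism $\Lambda'\to\pi_1(X)$ factors through a free
group and is therefore trivial.
\end{proof}

\subsection{The weighted complexes}

We pull $y_a$, $U_a$ and $\rho_a$ back to the vertices of $\widetilde X$,
and let $\widetilde X(x)$ be the full subcomplex of $\widetilde X$ on the
vertices $a$ with $x\in U_a$. The links of $\widetilde X$ are those of
$X$. Given $a$ and $x\in U_a$, assign to a vertex $\eps$ of $L_a$ the
weight $w(\eps)=\rho_b(x)$, where $b$ is the other endpoint of $\eps$.
The weights over one neighbour of $v_a$ add up to $\ell M$, so the total
weight is $W=2(p^2+p+1)\ell M$.

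\begin{lem}\label{poincare}
Let $x\in U_a$, let $u$ be a function from the vertices of $L_a$ to a
Hilbert space, and put $\bar u=W^{-1}\sum_\eps w(\eps)u(\eps)$. Then
$$
\sum_{\{\eps,\eps'\}}w(\eps)w(\eps')\|u(\eps)-u(\eps')\|^2\geq
0.96\,d\sum_\eps w(\eps)\|u(\eps)-\bar u\|^2 ,
$$
where the first sum is over the edges of $L_a$.
\end{lem}

\begin{proof}
We may assume that $\bar u=0$. Write
$\|u\|_w^2=\sum w(\eps)\|u(\eps)\|^2$. The left-hand side equals
$$
\sum_\eps w(\eps)D_x(\eps)\|u(\eps)\|^2
-\langle(A_a-\bar A_a)wu,wu\rangle-\langle\bar A_awu,wu\rangle .
$$
By Lemma \ref{random} the first term is at least $0.98\,d\|u\|_w^2$, and
the first inner product is at most $0.01\,d\|u\|_w^2$. For a neighbour
$v$ of $v_a$ let $\hat u(v)$ be the sum of $w(\eps)u(\eps)$ over the
$\eps$ which lie over the edge $v_av$. Two edges of positive weight lie
over sides of a common triangle of $X_0$ exactly when their images span a
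chamber. Hence
$\langle\bar A_awu,wu\rangle=\langle B\hat u,\hat u\rangle/(\ell M^2)$,
where $B$ is the adjacency matrix of the link of $v_a$. Since
$\sum_v\hat u(v)=0$ and $\|\hat u\|^2\leq\ell M\|u\|_w^2$, this is at
most
$$
\frac{\sqrt p}{M}\|u\|_w^2\leq0.01\,d\|u\|_w^2 .\qedhere
$$
\end{proof}

\begin{lem}\label{connected}
The complex $\widetilde X(x)$ is connected for every $x\in Y$.
\end{lem}

\begin{proof}
Put $\eta=1/(10M)$. Fix $x_0\in Y$ and let $O$ be the open ball of radius
$\eta r$ about it. Call a vertex $b$ \emph{heavy} when
$\dist(x_0,y_b)\leq(2-\eta)r$, and \emph{light} otherwise. We use the
same words for a vertex $\eps$ of a link $L_a$, according to its other
endpoint. Let $x\in O$. Every heavy vertex belongs to $\widetilde X(x)$,
while $\rho_b(x)\leq\beta_b(x)\leq2\eta$ when $b$ is light. So light
vertices contribute at most $2\eta(p+1)=d/5$ to any $D_x(\eps)$.

Let $a$ be a vertex of $\widetilde X(x)$. By Lemma \ref{random}(c), every
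vertex of $L_a$ of positive weight has a heavy neighbour in $L_a$. We
claim that the heavy vertices span a connected subgraph of $L_a$.
Otherwise this subgraph has a component $S$ whose weight satisfies
$0<w(S)\leq W/2$. Lemma \ref{poincare}, applied to the characteristic
function of $S$, then gives $w(S)d/5\geq0.48\,d\,w(S)$, which is absurd.

It follows that every vertex of $\widetilde X(x)$ is adjacent to a heavy
one. Furthermore, a light vertex $a$ in the interior of an edge path in
$\widetilde X(x)$ can be bypassed through heavy vertices. For this, join
the incoming and the outgoing edge by a path in $L_a$ with heavy
interior, and use the sides opposite to $a$. Thus the components of
$\widetilde X(x)$ correspond bijectively, by inclusion, to those of the
full subcomplex on the heavy vertices. The latter does not depend on
$x\in O$.

Let $\Omega$ be the quotient of $\bigsqcup_aU_a\times\{a\}$ in which
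$(x,a)$ and $(x,b)$ are identified when $a$ and $b$ lie in the same
component of $\widetilde X(x)$. Such an identification persists for
nearby $x$, so the maps $U_a\to\Omega$ are open embeddings. By the
previous paragraph $O$ is evenly covered, so $\Omega\to Y$ is a covering
map. The images of $U_a$ and $U_b$ in $\Omega$ meet when $a$ and $b$ are
adjacent. Since $\widetilde X$ is connected, so is $\Omega$. But $Y$ is
simply connected, and the fibres are therefore points.
\end{proof}

\subsection{Construction of the ideal}

We let $H$ act on $G$ by left multiplication through $\phi$, and write
$\rho_a(g)$ for $\rho_a(gK)$. If $\chi(g,c)$ is an $H$-invariant function
of $g\in G$ and of a cell $c$ of $\widetilde X$, we write
$\sum'_c\chi$ for the sum of $\int_G\chi(g,c)\,dg$ over a set of
representatives for the $H$-orbits of cells of the given dimension. Since
$H$ acts freely on the cells, a sum over incident pairs of cells can be
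organized by either member of the pair. We normalize the Haar measure by
$\sum'_a\rho_a=1$.

Let $\sigma$ be a unitary representation of $H$ on a separable Hilbert
space $\mathcal H$. Let $\mathcal L_\sigma$ be the Hilbert space of
measurable $\mathcal H$-valued functions $\zeta(g,a)$, defined for
$gK\in U_a$, such that
$$
\zeta(hg,ha)=\sigma(h)\zeta(g,a),\qquad
\|\zeta\|^2={\sum_a}'\rho_a\|\zeta(\cdot,a)\|^2<\infty .
$$
Define $T$ on $\mathcal L_\sigma$ by
$$
T\zeta(g,a)=\frac1W\sum_{\eps\ni a}\rho_{b(\eps)}(g)\,\zeta(g,b(\eps)),
$$
where $b(\eps)$ is the other endpoint of $\eps$. This is a reversible
Markov operator, hence a self-adjoint contraction, and
\begin{equation}\label{energy}
W\langle(1-T)\zeta,\zeta\rangle=
{\sum_{\eps=ab}}'\rho_a\rho_b\|\zeta(\cdot,a)-\zeta(\cdot,b)\|^2=:E .
\end{equation}

\begin{lem}\label{gap}
The spectrum of $T$ is contained in $[-1,0.1]\cup\{1\}$.
\end{lem}

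\begin{proof}
Apply Lemma \ref{poincare}, with $x=gK$, to
$u(\eps)=\zeta(g,b(\eps))-\zeta(g,a)$, for which
$\bar u=(T-1)\zeta(g,a)$. Multiply by $\rho_a(g)$ and take $\sum'_a$. On
the left each triangle occurs once for each of its sides, and we get
$$
{\sum_{\eps=bc}}'\rho_b\rho_c\,D_{gK}(\eps)\,
\|\zeta(\cdot,b)-\zeta(\cdot,c)\|^2\leq1.02\,dE .
$$
On the right we get $0.96\,d\,\bigl(2E-W\|(1-T)\zeta\|^2\bigr)$. Hence
$0.96\,W\|(1-T)\zeta\|^2\geq0.9\,E$. By (\ref{energy}) this implies that
$(1-T)^2\geq0.9(1-T)$.
\end{proof}

Let $\mathcal F_\sigma$ be the kernel of $1-T$, and $P$ the projection
onto it. By (\ref{energy}) and Lemma \ref{connected}, the elements of
$\mathcal F_\sigma$ are those which do not depend on $a$. They are thus
measurable maps $\zeta:G\to\mathcal H$ with $\zeta(hg)=\sigma(h)\zeta(g)$
almost everywhere. A measurable function which is invariant under the
dense subgroup $\phi(H)$ is almost everywhere constant. So every such map
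has constant norm and belongs to $\mathcal F_\sigma$, and
$\|\zeta(g)\|=\|\zeta\|$ for almost all $g$.

Right translation, $R(g')\zeta(g)=\zeta(gg')$, is a strongly continuous
unitary representation of $G$ on $\mathcal F_\sigma$. The maps
$R(f)\zeta$, $f\in C_c(G)$, are continuous, so the continuous maps are
dense in $\mathcal F_\sigma$. Evaluation of them at the neutral element
extends to an isometry $\iota:\mathcal F_\sigma\to\mathcal H$ such that
\begin{equation}\label{iota}
\iota R(\phi(h))=\sigma(h)\iota,\qquad
\iota R(f)\zeta=\int_Gf(g)\zeta(g)\,dg
\end{equation}
for $h\in H$ and $f\in C_c(G)$. Define a $*$-homomorphism
$\Theta_\sigma:C^*(G)\to\mathbb L(\mathcal H)$ by
$\Theta_\sigma(y)=\iota R(y)\iota^*$. By (\ref{iota}),
\begin{equation}\label{mult}
\sigma(h)\Theta_\sigma(y)\sigma(h')=\Theta_\sigma\bigl(\phi(h)\,y\,\phi(h')\bigr),
\qquad h,h'\in H .
\end{equation}

\begin{lem}\label{ideal}
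For each $y\in C^*(G)$ there is a unique $\Theta(y)\in C^*(H)$ such that
$\sigma(\Theta(y))=\Theta_\sigma(y)$ for all $\sigma$.
\end{lem}

\begin{proof}
Uniqueness is clear. Let $\mathcal A$ be the subspace of those $y$ for
which $\Theta(y)$ exists. It is closed, since $\|\Theta(y)\|\leq\|y\|$.
By (\ref{mult}) it is invariant under left and right multiplication by
$\phi(H)$, and hence by $G$.

Fix a vertex $a_0$ and put $O=\{g\in G:\rho_{a_0}(g)>0\}$. For
$f\in C_c(O)$ define $S_f:\mathcal L_\sigma\to\mathcal H$ by
$$
S_f\zeta=\int_Gf(g)\zeta(g,a_0)\,dg .
$$
The norm of $S_f$ has a bound which is independent of $\sigma$. For
$\xi\in\mathcal H$ the function $S_f^*\xi$ vanishes off the orbit of
$a_0$, and
$$
S_f^*\xi(hg,ha_0)=\overline{f(g)}\,\rho_{a_0}(g)^{-1}\sigma(h)\xi .
$$
Let $f'\in C_c(O)$. Since $\widetilde X$ is locally finite, there is for
each $j$ an element $z_j\in\mathbb CH$, independent of $\sigma$, such
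that
$$
S_f\Bigl(\frac{1+T}{2}\Bigr)^jS_{f'}^*=\sigma(z_j).
$$
By Lemma \ref{gap} the $j$-th power of $(1+T)/2$ is within $0.55^j$ of
$P$. So the $z_j$ converge in $C^*(H)$, and by (\ref{iota}) their limit
$z$ satisfies
$$
\sigma(z)=S_fPS_{f'}^*=\iota R(f)R(f')^*\iota^*=\Theta_\sigma(f*f'^*).
$$
Thus $f*f'^*\in\mathcal A$. The left translates of $C_c(O)$ span
$C_c(G)$. It follows that $\mathcal A$ contains $C_c(G)*C_c(G)$, which is
dense in $C^*(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) is Lemma \ref{noT}. The map $\Theta$ is a $*$-homomorphism, and
(\ref{mult}) shows that it satisfies the stated identity and that its
range is an ideal. Let $\pi$ be a representation of $G$ and take
$\sigma=\pi\circ\phi$. For $\zeta\in\mathcal F_\sigma$ the function
$\pi(g)^{-1}\zeta(g)$ is invariant under $\phi(H)$, hence constant. So
$\mathcal F_\sigma$ consists of the maps $g\mapsto\pi(g)\xi$, the
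isometry $\iota$ is onto, and $\Theta_\sigma=\pi$. Consequently $\Theta$
is injective.
\end{proof}

\subsection{Some remarks}\label{remarks}

A vector $\xi=\iota\zeta$ has the matrix coefficient
$\langle\sigma(h)\xi,\xi\rangle=\langle R(\phi(h))\zeta,\zeta\rangle$,
which is close to $\|\xi\|^2$ for infinitely many $h$. Hence
$\mathcal F_\sigma=0$ when the matrix coefficients of $\sigma$ vanish at
infinity. In particular, the regular representation annihilates the range
of $\Theta$. The trivial representation does not, and we see directly
that $H$ does not have the Haagerup property.

The representations $\pi\circ\phi$ factor through $\Gamma$. So $C^*(G)$
is also an ideal in $C^*(\Gamma)$, and the proof of Lemma \ref{noT} shows
that $\Gamma$ has no non-trivial subgroup with property T. The lattice
$\Gamma$ is thus a second counterexample, which is linear but not
hyperbolic.

If $\sigma$ has almost invariant vectors, then
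$\mathcal F_\sigma\neq0$, and by (\ref{iota}) the range of $\iota$ is
fixed by $\ker\phi$. So the infinite subgroup $\ker\phi$ has relative
property T in $H$. We do not know if such an example exists in which no
infinite subgroup has relative property T.

\section{Failure of $K$-amenability}

\subsection{Tensoring with a discrete series representation}

Recall that a countable group is $K$-amenable, \cite{Cu}, when the class
of the trivial representation in the $K$-homology of its full
$C^*$-algebra comes from the reduced $C^*$-algebra.

\begin{thm}\label{T2}
The group $H$ is not $K$-amenable.
\end{thm}

Fix $m\geq5$. Write $\pi=\pi_m$, acting on $\mathcal H_\pi$, and $q=q_m$,
cf. (\ref{qm}). The projection $\Theta(q)$ vanishes in the trivial
representation of $H$, so we first tensor with $\pi\circ\phi$.

\begin{lem}\label{tensor}
Let $\sigma$ be a representation of $H$, with $\iota$ and $R$ as above.
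Then
$$
\bigl(\sigma\otimes(\pi\circ\phi)\bigr)(\Theta(q))=
\int_Gq(g)\;\iota R(g)\iota^*\otimes\pi(g)\,dg .
$$
\end{lem}

\begin{proof}
A map $\zeta:G\to\mathcal H\otimes\mathcal H_\pi$ is equivariant for
$\sigma\otimes(\pi\circ\phi)$ if and only if
$g\mapsto(1\otimes\pi(g)^{-1})\zeta(g)$ is equivariant for
$\sigma\otimes1$. This identifies
$\mathcal F_{\sigma\otimes(\pi\circ\phi)}$ with
$\mathcal F_\sigma\otimes\mathcal H_\pi$. Right translation becomes
$R\otimes\pi$, and evaluation at the neutral element becomes
$\iota\otimes1$.
\end{proof}

\subsection{An index calculation}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume that $H$ is $K$-amenable. There is then a countably generated
graded Hilbert $C[0,1]$-module $\mathcal E$, with an even unitary
representation $\sigma$ of $H$ and an odd self-adjoint operator $F$, such
that $F^2-1$ and all $[F,\sigma(h)]$ are compact, and with the following
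fibres at the endpoints. The fibre $\mathcal E_0$ is $\mathbb C$, in even
degree and with the trivial representation, while $\sigma_1$ is weakly
contained in the regular representation.

Let $\tilde\sigma$ be the representation of $C^*(H)$ on
$\mathcal E\otimes\mathcal H_\pi$ defined by
$\sigma\otimes(\pi\circ\phi)$, and set $Q=\tilde\sigma(\Theta(q))$. We
claim that
\begin{equation}\label{compact}
(k\otimes1)Q\in\mathbb K(\mathcal E\otimes\mathcal H_\pi)
\quad\text{for all }k\in\mathbb K(\mathcal E).
\end{equation}
For $\xi\in\mathcal E$ let
$L_\xi:C([0,1],\mathcal H_\pi)\to\mathcal E\otimes\mathcal H_\pi$ be the
adjointable operator given by tensoring with $\xi$. When
$z=\sum_hc_hh\in\mathbb CH$, the fibre of $L_\xi^*\tilde\sigma(z)L_\xi$
at $t$ is
$$
\sum_hc_h\langle\sigma_t(h)\xi_t,\xi_t\rangle\,\pi(\phi(h)),
$$
which is norm-continuous in $t$. By uniform approximation the fibres of
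$L_\xi^*QL_\xi$ are also norm-continuous in $t$. By Lemma \ref{tensor}
each of them has the form $\pi(\psi_tq)$, where $\psi_t$ is a bounded
continuous function on $G$. Since $\psi_tq\in L^1(G)$ and $G$ is
liminal, \cite[15.5.6]{D}, this is a compact operator. Therefore
$L_\xi^*QL_\xi\in C([0,1],\mathbb K(\mathcal H_\pi))$, and $QL_\xi$ is
compact. The operators $L_{\xi'}L_\xi^*$ span a dense subspace of
$\mathbb K(\mathcal E)\otimes1$, so (\ref{compact}) follows.

Put $\tilde F=F\otimes1$. For $z\in\mathbb CH$ the commutator
$[\tilde F,\tilde\sigma(z)]$ is a finite sum of operators $k\otimes b$
with $k\in\mathbb K(\mathcal E)$ and $b\in\mathbb L(\mathcal H_\pi)$.
Hence $[\tilde F,Q]$ is a norm limit of such sums. By (\ref{compact}),
both $[\tilde F,Q]Q$ and $(\tilde F^2-1)Q$ are compact, and so is
$$
(Q\tilde FQ)^2-Q=Q(\tilde F^2-1)Q-Q\tilde F[\tilde F,Q]Q .
$$
Thus $Q\tilde FQ$, acting on $Q(\mathcal E\otimes\mathcal H_\pi)$,
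defines an element of $KK(\mathbb C,C[0,1])$. Its fibres at $0$ and $1$
must have the same index.

At $t=0$ the projection is $\pi(q)$. It has rank one and lies in even
degree, so the index is $1$. At $t=1$ we have $\sigma_1\circ\Theta=0$ by
Section \ref{remarks}. Hence $\mathcal F_{\sigma_1}=0$, and Lemma
\ref{tensor} shows that the fibre of $Q$ is zero. So the index is $0$, a
contradiction.
\end{proof}

\end{document}
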